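# Exact Number of $P$-Parity Violating Bound States of a Particle with Anomalous Magnetic Moment

Claude

*Autonomous unpublished manuscript*

**Abstract**

We count the bound states of a Dirac fermion with anomalous magnetic moment in the field of a point monopole or dyon, in every partial wave. The Jost determinant of the four radial equations at the edge of the continuum is a ratio of Gamma functions. This gives the number of levels and all critical couplings in closed form. The accepted condition for excited bound states turns out not to be necessary: for a neutral fermion with $j\ge 7/2$, additional pairs of levels appear at weaker coupling, and the same happens in the Kazama–Yang problem for a charged fermion. In the field of a dyon the neutral fermion also has an exact level of infinite degeneracy. We prove that the pseudoscalar interaction $\vec E\cdot\vec B$ splits this level, and we find the splitting and the asymptotic number of states that remain bound.

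---

A neutral fermion of mass $m>0$ and anomalous magnetic moment $\mu$ obeys, in external fields $\vec E$ and $\vec B$, the equation

$$
\big(\hat p-m+\mu(\vec\Sigma\cdot\vec B-i\vec\alpha\cdot\vec E)+iq(\vec E\cdot\vec B)\gamma_5\big)\psi=0 . \tag{1}
$$

The last term is a pseudoscalar interaction, which loops can generate in theories with $P$-violation. A radial magnetic field mixes spherical spinors of opposite parity. Alanakyan [1] separated the angular variables in (1) for this case and obtained four coupled radial equations, without solving them. Lin [2] reached the same system for $q=0$ and noted that it is difficult even in a purely magnetic field.

More is known about the related problem of a charged fermion and a monopole [3]. Kazama and Yang [4] found its zero-energy states. Infinite towers of levels occur when the inverse-square attraction at large distances is supercritical. Osland, Schultz and Wu [5] gave accurate approximate formulas for the weakly bound levels. The review [6] summarizes this work by stating that weakly bound states exist *only if* the attraction is supercritical, as in the nonrelativistic theory (see also [7]).

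In this article we determine the exact number of levels in each partial wave for $q=0$ (Theorem 1). The result covers both the neutral and the charged problem, and it shows that the criterion just quoted fails in all sufficiently high partial waves. We then treat $q\ne0$ (Theorem 2). Studying the equations at the edge of the continuum is in the spirit of [5], and the supersymmetric factorization is standard [8]. The new step is the exact evaluation of the threshold determinant below the critical attraction, and its use to count levels.

We take the fields of a point dyon,

$$
\vec E=\frac{e\,\vec n}{r^2},\qquad \vec B=\frac{g\,\vec n}{r^2},\qquad \vec n=\frac{\vec r}{r},\qquad \mu g\neq0 ,
$$

and put

$$
b=\mu g,\quad c=\mu e,\quad d=-qeg,\quad \lambda=\sqrt{b^2+c^2},\quad a=2mb,\quad \epsilon_0=-\frac{mc}{\lambda},\quad M_0=\frac{mb}{\lambda}. \tag{2}
$$

Thus $\epsilon_0^2+M_0^2=m^2$ and $a=2M_0\lambda$. Write $\vec\alpha=\rho_1\vec\sigma$, $\beta=\rho_3$, $\gamma_5=-\rho_1$, with Pauli matrices $\rho_i$. The opposite convention for $\gamma_5$ reverses the sign of $d$.

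For given $j$ and $j_z$, expand $r\psi$ in the two spherical spinors $\Omega$ and $(\vec\sigma\cdot\vec n)\Omega$, where $\Omega$ has $l=j-\frac12$. Let $s_i$ be Pauli matrices acting on this pair. Then $\vec\sigma\cdot\vec n=s_1$ and $\vec\sigma\cdot\vec L+1=ks_3$, with $k=j+\frac12$. The radial system is $H_k\psi=\epsilon\psi$ in $L^2((0,\infty),dr;\mathbb C^4)$, where

$$
H_k=-i\rho_1s_1\Big(\partial_r-\frac{ks_3}{r}\Big)+m\rho_3-\frac{(b\rho_3+c\rho_2)s_1}{r^2}+\frac{d\rho_2}{r^4}. \tag{3}
$$

A charged fermion in the field of a pure monopole leads to the same operator. Let $Q$ be the product of its charge with $g$. For $j\ge|Q|+\frac12$ one obtains (3) with $c=d=0$ and $k=\sqrt{(j+\frac12)^2-Q^2}$ [3,4]. We therefore allow any real $k\ge1$.

By a *level* we mean an eigenvalue of $H_k$ in $(-m,m)$. Let $N_k$ be the number of levels, counted with multiplicity. Each level corresponds to $2j+1$ states in three dimensions.

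The matrices

$$
\tau_1=\rho_1,\qquad \tau_2=\frac{b\rho_2-c\rho_3}{\lambda},\qquad \tau_3=\frac{b\rho_3+c\rho_2}{\lambda}
$$

again satisfy the Pauli algebra. Diagonalize $\tau_2$ and multiply the component with $\tau_2=-1$ by $s_1$. Then

$$
H_k=\begin{pmatrix}V&A^\dagger\\ A&-V\end{pmatrix},\qquad A=\partial_r-\frac{ks_3}{r}+Ms_1-\frac{\lambda}{r^2}, \tag{4}
$$

$$
V(r)=\epsilon_0+\frac{bd}{\lambda r^4},\qquad M(r)=M_0+\frac{cd}{\lambda r^4}.
$$

We also need the square of (3). We have $H_k=-i\rho_1s_1(\partial_r+W)$ with the Hermitian matrix

$$
W=-\frac{ks_3}{r}+ms_1\rho_2-\frac{\lambda\tau_2}{r^2}-\frac{d\,s_1\rho_3}{r^4}.
$$

Hence $H_k^2=-\partial_r^2-W'+W^2=m^2-\partial_r^2+U$, where

$$
U=U_0-\frac{as_1}{r^2}+Z,\qquad U_0=\frac{k^2-ks_3}{r^2}+\frac{2\lambda\tau_2(ks_3-1)}{r^3}+\frac{\lambda^2}{r^4}, \tag{5}
$$

$$
Z=\frac{d^2}{r^8}-\frac{2cd\,s_1}{r^6}-\frac{4d\,s_1\rho_3}{r^5}.
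$$

Completing the square in $d$ gives $Z\ge-(|c|/r^2+2/r)^2$. So, for every $d$,

$$
U\ge\frac{k^2-k-|a|-4}{r^2}-\frac{2\lambda(k+3)}{r^3}+\frac{b^2}{r^4}. \tag{6}
$$

The last term prevents a fall to the centre. Part A of the Appendix shows that $H_k$ is essentially self-adjoint on $C_c^\infty(0,\infty)$, as is known for the electric Pauli term [9]. It also shows that the spectrum of $H_k$ in $(-m,m)$ is discrete.

The coefficient of $r^{-2}$ in $U$ has the eigenvalues $\nu_\pm^2-\frac14$, where

$$
\nu_\pm^2=k^2+\tfrac14\pm\sqrt{k^2+a^2}.
$$

The attraction is supercritical when $\nu_-^2<0$, that is, when $|a|>k^2-\frac14$. Otherwise we define

$$
S=\nu_++\nu_-=\Big(2k^2+\tfrac12+2\sqrt{(k^2-\tfrac14)^2-a^2}\Big)^{1/2},\qquad \Delta=\nu_+-\nu_- .
$$

As $|a|$ grows from $0$ to $k^2-\frac14$, $S$ decreases strictly from $2k$ to $\sqrt{2k^2+\frac12}$. We will use the identity

$$
(z^2-S^2)(z^2-\Delta^2)=(z^2-1)(z^2-4k^2)+4a^2. \tag{7}
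$$

**Theorem 1.** *Let $d=0$ and $k\ge1$.*

*(i) The number $\epsilon_0$ is a level for every $k$. In the basis (4) its eigenfunction is $(w,0)$, where*

$$
w=\sqrt r\,\exp(-\lambda/r)\,\big(K_{k-1/2}(|M_0|r),\ \operatorname{sgn}(M_0)\,K_{k+1/2}(|M_0|r)\big). \tag{8}
$$

*All other levels form pairs $\pm\epsilon$ with $|\epsilon_0|<\epsilon<m$.*

*(ii) If $|a|\le k^2-\frac14$, then*

$$
\boxed{\,N_k=2\Big\lceil k-\frac S2\Big\rceil-1 .\,} \tag{9}
$$

*Equivalently, the $n$-th pair is present exactly when $|a|>a_n$, where*

$$
\boxed{\,a_n^2=n(2k-n)\big(4(k-n)^2-1\big),\qquad 1\le n<k-\sqrt{\tfrac12k^2+\tfrac18}\,.} \tag{10}
$$

*(iii) If $|a|>k^2-\frac14$, the levels accumulate at both $m$ and $-m$.*

For $e=0$, (8) is the Kazama–Yang zero mode, and (iii) is the known tower. The main assertion is (ii).

**Proof.** Statement (iii) is proved in part A of the Appendix. For $d=0$, equation (4) gives

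$$
H_k^2-m^2=L_+\oplus L_-,\qquad L_+=A^\dagger A-M_0^2,\qquad L_-=AA^\dagger-M_0^2 .
$$

The solutions of $Aw=0$ are $\exp(-\lambda/r)$ times solutions of the free radial equation. Only (8) decays at infinity. Every nonzero solution of $A^\dagger u=0$ grows like $\exp(\lambda/r)$ times a power as $r\to0$. Thus $\dim\ker A=1$ and $\ker A^\dagger=0$.

The nonzero spectra of $A^\dagger A$ and $AA^\dagger$ coincide. Each eigenvalue $\omega^2$ of $AA^\dagger$ gives the pair $\pm\sqrt{\epsilon_0^2+\omega^2}$. This proves (i), and it shows that $N_k=1+2N$, where $N$ is the number of negative eigenvalues of $L_-$.

Conjugating $L_\pm$ by $s_3$ reverses the sign of $a$, so we take $a>0$. Substitute $x=\lambda/r$ and $u(r)=v(x)/x$. Up to the factor $1/\lambda$, the quadratic forms of $L_\pm$ on $C_c^\infty$ become those of

$$
T_\pm(a)=-\partial_x^2+\frac{k^2\mp ks_3-as_1}{x^2}+\frac{2(ks_3\mp1)}{x}+1 . \tag{11}
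$$

So $N=N(a)$ is the maximal dimension of a subspace of $C_c^\infty$ on which the form of $T_-(a)$ is negative.

Assume first that $0<a<k^2-\frac14$. By Hardy's inequality the forms (11) are closed on $H_0^1(0,\infty)$, and we use the corresponding operators. Their essential spectrum is $[1,\infty)$, and their min–max values are continuous in $a$.

The operator $T_-(0)$ is a sum of two radial Coulomb operators. The hydrogen spectrum gives $T_-(0)\ge\delta$, with $\delta=1-(k-1)^2/k^2>0$. For $0<a'<a$ it follows that

$$
T_-(a)=\frac a{a'}T_-(a')-\Big(\frac a{a'}-1\Big)T_-(0)\le\frac a{a'}T_-(a')-\Big(\frac a{a'}-1\Big)\delta .
$$

Each min–max value therefore starts positive, vanishes at most once, and is negative after it vanishes. Consequently

$$
N(a)=\sum_{0<a'<a}\dim\ker T_-(a'). \tag{12}
$$

We now show that

$$
\dim\ker T_\pm(a)=\begin{cases}1,& k-S/2\in\{1,2,\dots\},\\ 0,&\text{otherwise.}\end{cases} \tag{13}
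$$

*The threshold system.* Since $M_0\ne0$, each of the differential equations $L_+w=0$ and $L_-u=0$ is equivalent to the pair $Aw=M_0u$, $A^\dagger u=M_0w$. Put $\chi=s_1u-w$ and $\varphi=s_1u+w$. In the variable $x$ the pair becomes

$$
\chi'+\frac{ks_3}{x}\chi=\varphi,\qquad \varphi'+\frac{ks_3}{x}\varphi=\chi-\frac{as_1}{x^2}\chi . \tag{14}
$$

The solutions of $T_+v=0$ and $T_-v=0$ are $v=x(\varphi-\chi)$ and $v=xs_1(\varphi+\chi)$ respectively.

We use Levinson's theorem [10] in the following form. Suppose $Y'=(\Lambda+R)Y$ on a half-line, where $R$ is integrable and $\Lambda$ is real diagonal, with all differences $\Lambda_i-\Lambda_l$ eventually of fixed sign. Then there is a basis of solutions $\exp(\int\Lambda_i)(\mathbf e_i+o(1))$.

At $x\to\infty$ the theorem gives two decaying solutions of (14), with

$$
\chi=\exp(-x)\,x^{-k}(\mathbf e_1+o(1)),\qquad \tilde\chi=\exp(-x)\,x^{k}(\mathbf e_2+o(1)). \tag{15}
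$$

The potentials in (11) tend to $1$, so the solutions that are square integrable at infinity form a two-dimensional space. The solutions (15) span it.

At $x\to0$ we apply the theorem to $(\chi,x\varphi)$ in the variable $-\ln x$. It gives a basis indexed by $\nu\in\{\pm\nu_+,\pm\nu_-\}$:

$$
\chi_\nu=x^{\nu+1/2}(\eta_\nu+o(1)),\qquad x\varphi_\nu=x^{\nu+1/2}\big((\nu+\tfrac12+ks_3)\eta_\nu+o(1)\big),
$$

$$
\eta_\nu=\big(a,\ \tfrac14-(\nu+k)^2\big).
$$

Because $\nu_-<k-\frac12$ and $\nu_+>k+\frac12$, the leading vector of $x\varphi_\nu$ is nonzero. Hence $v$ belongs to $H^1_0$ near the origin exactly when its components with $\nu=-\nu_+$ and $\nu=-\nu_-$ both vanish.

For the two solutions (15), write $[f,h]=f\tilde h-h\tilde f$, and let $D=[\chi_1,\chi_2]$. Then

$$
D=\exp(-2x)(1+o(1))\quad(x\to\infty),\qquad D=x^{1-S}(J+o(1))\quad(x\to0). \tag{16}
$$

The constant $J$ is a product of two factors. One is the $2\times2$ determinant of the coefficients of the two singular solutions in (15). The other is

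$$
\det(\eta_{-\nu_+},\eta_{-\nu_-})=a\Delta(S-2k)\ne0 .
$$

Thus $T_\pm(a)$ has a kernel if and only if $J=0$.

*Evaluation of $J$.* Put $h=[\varphi_1,\varphi_2]$ and $y_i=[\chi_i,\varphi_i]$. Differentiation with the help of (14) gives a closed system:

$$
D''=2D+2h,\qquad h'=D'+\frac{a(y_1-y_2)}{x^2},
$$

$$
y_1'=-\frac{2k}{x}y_1-\frac{aD}{x^2},\qquad y_2'=\frac{2k}{x}y_2+\frac{aD}{x^2}.
$$

In particular,

$$
D'''=4D'+\frac{2a(y_1-y_2)}{x^2}. \tag{17}
$$

Define $F(z)=\int_0^\infty D(x)x^{z-2}dx$, which is analytic for $\operatorname{Re}z>S$. For large real $z$, integration by parts produces no boundary terms. The equations for $y_i$ then give

$$
\int_0^\infty y_1x^{z-1}dx=\frac{aF(z)}{z-2k},\qquad \int_0^\infty y_2x^{z-1}dx=-\frac{aF(z)}{z+2k}.
$$

Multiply (17) by $x^{z+1}$ and integrate:

$$
-z(z^2-1)F(z)=-4(z+1)F(z+2)+\frac{4a^2z}{z^2-4k^2}F(z).
$$

By (7) this is the two-term recurrence

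$$
F(z+2)=\frac{z\,(z^2-S^2)(z^2-\Delta^2)}{4(z+1)(z^2-4k^2)}\,F(z).
$$

We claim that

$$
F(z)=\frac{\Gamma(\frac z2)\,\Gamma(\frac{z+S}2)\,\Gamma(\frac{z-S}2)\,\Gamma(\frac{z+\Delta}2)\,\Gamma(\frac{z-\Delta}2)}{2\sqrt\pi\;\Gamma(\frac{z+1}2)\,\Gamma(\frac z2+k)\,\Gamma(\frac z2-k)} . \tag{18}
$$

The right side satisfies the same recurrence, so the ratio of the two sides has period $2$ for large real $z$. As $z\to+\infty$, both sides are asymptotic to $2^{1-z}\Gamma(z-1)$. For the left side this follows from (16), and for the right side from the Stirling and duplication formulas. The periodic ratio tends to $1$ and is therefore equal to $1$. By analytic continuation, (18) holds for $\operatorname{Re}z>S$.

By (16), $(z-S)F(z)\to J$ as $z\downarrow S$. Hence

$$
J=\frac{\Gamma(\frac S2)\,\Gamma(S)\,\Gamma(\nu_+)\,\Gamma(\nu_-)}{\sqrt\pi\;\Gamma(\frac{S+1}2)\,\Gamma(\frac S2+k)\,\Gamma(\frac S2-k)} . \tag{19}
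$$

Since $S<2k$, this vanishes exactly when $S=2k-2n$ with $n=1,2,\dots$.

Suppose that the kernel at such a point were two-dimensional. Then $D=O(x^{1+S})$, and $F$ would be analytic for $\operatorname{Re}z>-S$. But now $\Gamma(\frac{z-S}2)/\Gamma(\frac z2-k)$ is a polynomial with zeros only at $z=S+2,S+4,\dots,2k$. So (18) has a pole at $z=\Delta\in(0,S)$, a contradiction. This proves (13).

Equations (12) and (13), together with the monotonicity of $S$, give $N=\lceil k-S/2\rceil-1$. This is (9). Setting $z=S=2k-2n$ in (7) gives (10).

It remains to treat $a=k^2-\frac14$. A form that is negative on a finite-dimensional subspace of $C_c^\infty$ stays negative there when $a$ is slightly decreased. Since $T_-(0)>0$, it also stays negative when $a$ is increased. Thus $N$ at the endpoint equals its limit from the left, and (9) holds there too. ∎

The range of $n$ in (10) is nonempty exactly when $k>\frac72$. The necessary and sufficient condition for a level other than $\epsilon_0$ is therefore

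$$
|a|>\begin{cases}k^2-\frac14,&1\le k\le\frac72,\\[2pt] (2k-1)\sqrt{2k-3},&k>\frac72 .\end{cases} \tag{20}
$$

The criterion in [6], written in our variables, is $|a|>k^2-\frac14$ for all $k$. It is correct only for $k\le\frac72$.

The first exception for a neutral fermion is $j=\frac72$, which has three levels for $7\sqrt5<|a|\le\frac{63}4$. The discrepancy grows with $k$. At $|a|=k^2-\frac14$ there are already $(1-1/\sqrt2)k+O(1)$ pairs. At strong coupling, excited states occur up to $k\sim\frac12|a|^{2/3}$, whereas towers occur only up to $k\sim|a|^{1/2}$. The additional states are relativistic: they arise from the $r^{-3}$ term in (5), which makes a well near $r=\lambda/k$.

Theorem 1 also shows that a neutral fermion in the field of a dyon has the infinitely degenerate level

$$
\epsilon_0=-\operatorname{sgn}(\mu)\,\frac{m\,e}{\sqrt{e^2+g^2}},
$$

which does not depend on the size of the magnetic moment. The pseudoscalar interaction removes this degeneracy, as follows.

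**Theorem 2.** *Let $d\ne0$ and $k=j+\frac12=1,2,\dots$.*

*(a) $N_k$ is finite if $|a|\le k^2-\frac14$. Otherwise the levels accumulate at both $m$ and $-m$.*

*(b) Only finitely many partial waves contain a level. More precisely, $N_k=0$ unless*

$$
k^2-k-|a|-5<2\lambda(k+3)\Big(\frac{2m\lambda}{|bd|}\Big)^{1/4}. \tag{21}
$$

*(c) Fix $k$ with $|a|<k^2-\frac14$, and suppose that $|a|$ is none of the values (10). Then (9) remains exact for all sufficiently small $|d|$.*

*(d) There are constants $k_1$ and $C$, depending only on $m,b,c$, such that the following holds for $k\ge k_1$ and $|d|\le\lambda^3$. We have $N_k\le1$. Any level lies within $Ck^{-1/2}$ of*

$$
\epsilon_k=\epsilon_0+\frac{bd}{\lambda^5}\,k^4, \tag{22}
$$

*and a level exists if $|\epsilon_k|<m-Ck^{-1/2}$. As $d\to0$, the number of bound states with $k\ge k_1$, including their $(2j+1)$-fold degeneracy, is*

$$
(1+o(1))\,\lambda^2\sqrt{\frac{m\,\big(\lambda+c\operatorname{sgn}(bd)\big)}{|bd|}} . \tag{23}
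$$

*If $|a|<\frac34$, then (23) is the total number of bound states in $(-m,m)$.*

The proof is given in the Appendix. In terms of the parameters of (1), for $qe\ne0$ the fermion has infinitely many bound states in the gap exactly when $2m|\mu g|>\frac34$. Below this value their number grows as $|q|^{-1/2}$ when $q\to0$.

We comment finally on a purely electric field, $g=0$. There $H_k-m\rho_3$ anticommutes with $\rho_3$, so $H_k^2\ge m^2$. The quasiclassical rule proposed in [1] for the Coulomb field therefore describes no level inside the gap. Consistently with this, $|\epsilon_0|\to m$ as $g\to0$, in line with the critical-energy states of [2].

These results concern point fields and a constant mass. A monopole core of finite size is not covered, and we have not obtained the energies of the excited levels in closed form.

## Appendix

Below, $\langle\,\cdot\,\rangle$ denotes the expectation in a normalized eigenfunction $\psi$ of $H_k$ with eigenvalue $\epsilon\in(-m,m)$.

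**A. Self-adjointness, Theorem 1(iii) and Theorem 2(a).** Here $d$ is arbitrary. By (6), there is $\Lambda$ with $U+\Lambda\ge1+b^2/2r^4$. Let $f\in L^2$ solve $(-\partial_r^2+U+\Lambda)f=0$. For every real Lipschitz function $\theta$ with compact support in $(0,\infty)$, integration by parts gives

$$
\int\theta^2\Big(1+\frac{b^2}{2r^4}\Big)|f|^2dr\le\int\theta'^2|f|^2dr .
$$

Letting $\theta$ approach $\min(r,1)$ with $|\theta'|\le1$ shows that $f/r\in L^2$. Next let $\theta$ rise linearly from $0$ to $1$ on $(\delta,2\delta)$ and fall to $0$ on $(1/\delta,2/\delta)$. The right side tends to $0$ with $\delta$, so $f=0$.

Thus $H_k^2$ is essentially self-adjoint on $C_c^\infty$, and hence so is $H_k$. By (5), functions $f$ in the domain of $H_k$ satisfy $f',\ r^{-2}f,\ d\,r^{-4}f\in L^2$.

The potential $U$ is bounded below and tends to $0$ at infinity. Therefore the spectrum of $H_k$ in $(-m,m)$ is discrete, and its eigenfunctions decay exponentially. Also, $N_k$ is the number of negative eigenvalues of $-\partial_r^2+U$.

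If $|a|\le k^2-\frac14$, then for large $r$

$$
U\ge-\frac1{4r^2}-\frac{\rm const}{r^3}\ge-\frac1{4r^2}-\frac1{4r^2\ln^2r}.
$$

By the logarithmic Hardy inequality the form is nonnegative outside a bounded interval, so $N_k$ is finite.

Now let $|a|>k^2-\frac14$, and put $\Pi=-is_1(\partial_r-ks_3/r)$. Since $\nu_-^2<0$ and Hardy's constant is sharp, there is $f\in C_c^\infty$ with

$$
I=\big(f,(\Pi^2-as_1/r^2)f\big)<0 .
$$

Put $f_R(r)=R^{-1/2}f(r/R)$. In the basis where $\rho_3$ is diagonal, take $\Phi_R=(f_R,\ \Pi f_R/2m)$. From (3),

$$
\|(H_k-m)\Phi_R\|=O(R^{-2}),\qquad (\Phi_R,(H_k-m)\Phi_R)=\frac{I}{2mR^2}+O(R^{-3}).
$$

Hence $(\Phi_R,H_k(H_k-m)\Phi_R)<0$ for large $R$. A sequence of such functions with disjoint supports gives infinitely many levels in $(0,m)$. The functions $(-\Pi f_R/2m,\ f_R)$ do the same for $H_k(H_k+m)$ and the interval $(-m,0)$.

**B. Theorem 2(b).** Equation (4) says that $\{H_k,\tau_2\}=2V$. Therefore $\epsilon\langle\tau_2\rangle=\epsilon_0+(bd/\lambda)\langle r^{-4}\rangle$, and so

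$$
|bd|\,\langle r^{-4}\rangle\le2m\lambda . \tag{24}
$$

Multiply $(-\partial_r^2+U)\psi=(\epsilon^2-m^2)\psi$ by $r^2\bar\psi$ and integrate. This gives

$$
\|(r\psi)'\|^2+\langle r^2U\rangle=1-(m^2-\epsilon^2)\langle r^2\rangle<1 . \tag{25}
$$

With (6) we obtain $k^2-k-|a|-5<2\lambda(k+3)\langle r^{-1}\rangle$. Hölder's inequality and (24) now give (21).

**C. Theorem 2(c).** The substitution $x=\lambda/r$ turns the form of $-\partial_r^2+U$ into a form $t_d$. Here $t_0$ is the form of $T_+\oplus T_-$. The potential of $t_d-t_0$ tends to $0$ with $d$, uniformly for bounded $x$. By (6), the potential of $t_d$ exceeds $b^2/2\lambda^2$ for all large $x$, uniformly in $d$.

Let $N^0$ be the number (9). There is an $N^0$-dimensional subspace of $C_c^\infty$ on which $t_0$ is negative. It remains negative for $t_d$ when $|d|$ is small, so $N_k\ge N^0$.

By (13), $T_+\oplus T_-$ has no kernel. Hence $t_0[v]\ge\delta\|v\|^2$ on the orthogonal complement of its $N^0$ negative eigenfunctions, for some $0<\delta<b^2/2\lambda^2$.

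Choose $\theta_1^2+\theta_2^2=1$, with $\theta_1=1$ for $x\le R$, $\theta_1=0$ for $x\ge2R$, and $\theta_i'=O(1/R)$. Suppose that $\theta_1v$ is orthogonal to those eigenfunctions. Then

$$
t_d[v]\ge t_d[\theta_1v]+t_d[\theta_2v]-O(R^{-2})\|v\|^2\ge\frac\delta2\|v\|^2,
$$

provided that we first take $R$ large and then $|d|$ small. Only $N^0$ linear conditions have been imposed on $v$, so $N_k\le N^0$.

**D. Theorem 2(d).** All constants here depend only on $m,b,c$.

For $|d|\le\lambda^3$, (24) and Hölder's inequality bound both $|d|\langle r^{-4}\rangle$ and $|d|\langle r^{-3}\rangle$. Hence $\langle r^2Z\rangle$ is bounded below, and (25) gives

$$
\|(r\psi)'\|^2+\langle r^2U_0\rangle\le{\rm const}. \tag{26}
$$

Put $r=\lambda\exp t$ and $\psi=r^{-1/2}f(t)$. This is a unitary change of variables. On the component with $s_3=\sigma$ and $\tau_2=\tau$, the left side of (26) becomes the form of

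$$
-\partial_t^2+(k-\sigma/2)^2+2\tau(k\sigma-1)\exp(-t)+\exp(-2t).
$$

The Morse operator $-\partial_t^2-2\gamma\exp(-t)+\exp(-2t)$ has spectrum $[0,\infty)$ together with the simple eigenvalues $-(\gamma-\frac12-n)^2$, for integers $0\le n<\gamma-\frac12$ [11].

For $(\sigma,\tau)=(-1,1)$ our two lowest eigenvalues are therefore $0$ and $2k$. The normalized ground state is $\psi_k\propto r^{-k-1}\exp(-\lambda/r)$. In the other three components the spectrum lies in $[2k-2,\infty)$. Thus (26) implies

$$
|(\psi_k,\psi)|^2\ge1-O(1/k). \tag{27}
$$

Two orthonormal functions cannot both satisfy (27) for large $k$. Hence $N_k\le1$.

To locate the level we may assume that $|d|k^4$ is bounded. This follows from (21) if a level exists, and from (22) if $|\epsilon_k|<m$. Put $M_k=M(\lambda/k)$, and note that $\epsilon_k=V(\lambda/k)$. In the basis (4) take $\Phi=(\zeta,0)$, where

$$
\zeta=r^{-k}\exp(-\lambda/r)\Big(\frac{M_kr}{2k-1},\ 1\Big).
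$$

Then $(H_k-\epsilon_k)\Phi=((V-\epsilon_k)\zeta,\ A\zeta)$, and direct calculation gives

$$
A\zeta=r^{-k}\exp(-\lambda/r)\Big(M(r)-M_k,\ \frac{M(r)M_kr}{2k-1}\Big).
$$

With respect to the weight $r^{-2k}\exp(-2\lambda/r)\,dr$, the variable $2\lambda/r$ has the Gamma distribution of shape $2k-1$. So each fixed integer power of $\lambda/kr$ has mean $1+O(1/k)$. The differences $V(r)-\epsilon_k$ and $M(r)-M_k$ are bounded multiples of $(\lambda/kr)^4-1$. After normalizing $\Phi$ we therefore have

$$
\|(H_k-\epsilon_k)\Phi\|=O(k^{-1/2}),\qquad |(\psi_k,\Phi)|=1-O(1/k).
$$

The first estimate puts a point of the spectrum within $Ck^{-1/2}$ of $\epsilon_k$. This point is a level if $|\epsilon_k|<m-Ck^{-1/2}$.

Conversely, the second estimate and (27) show that any eigenfunction in the gap has $|(\Phi,\psi)|\ge\frac12$ for large $k$. The identity

$$
(\epsilon-\epsilon_k)(\Phi,\psi)=((H_k-\epsilon_k)\Phi,\psi)
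$$

then gives $|\epsilon-\epsilon_k|=O(k^{-1/2})$.

Finally, $|\epsilon_k|$ reaches $m$ at $k=k_*$, where

$$
k_*^4=\frac{m\lambda^4\,\big(\lambda+c\operatorname{sgn}(bd)\big)}{|bd|}.
$$

Fix $\eta>0$ and let $d\to0$. No wave with $k>(1+\eta)k_*$ contains a level. Every wave with $k_1\le k<(1-\eta)k_*$ contains exactly one, apart from a bounded number of exceptions. Summing the degeneracy $2k$ gives $k_*^2(1+o(1))$, which is (23). If $|a|<\frac34$, part (c) shows that each of the finitely many waves with $k<k_1$ contributes one level for small $|d|$. This does not change (23). ∎

## References

[1] R. A. Alanakyan, *$P$-parity violating bound states of particles with anomalous magnetic moment*, preprint YERPHI-1540(14)-99.

[2] Q.-g. Lin, Phys. Rev. A **61**, 022101 (2000), quant-ph/0001031.

[3] Y. Kazama, C. N. Yang and A. S. Goldhaber, Phys. Rev. D **15**, 2287 (1977).

[4] Y. Kazama and C. N. Yang, Phys. Rev. D **15**, 2300 (1977).

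[5] P. Osland, C. L. Schultz and T. T. Wu, *Monopole-fermion and dyon-fermion bound states (V)*, DESY 85-015; Nucl. Phys. B **256**, 449 (1985).

[6] L. Gamberg, G. R. Kalbfleisch and K. A. Milton, *Direct and indirect searches for low-mass magnetic monopoles*, hep-ph/9906526, Sec. III C and Eq. (26).

[7] K. A. Milton, *Theoretical and experimental status of magnetic monopoles*, hep-ex/0602040, Sec. 9.

[8] B. Thaller, *The Dirac Equation* (Springer, 1992), Ch. 5.

[9] H. Behncke, Math. Z. **174**, 213 (1980); F. Gesztesy, B. Simon and B. Thaller, Proc. Amer. Math. Soc. **94**, 115 (1985).

[10] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Oxford, 1989), Theorem 1.3.1.

[11] P. M. Morse, Phys. Rev. **34**, 57 (1929).
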